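\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\scD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\scc}{\operatorname{scc}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\quasi}{\mathrm{quasi}}
\newcommand{\kpar}[1]{#1\textnormal{-par}}
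\newcommand{\ktot}[1]{#1\textnormal{-tot}}

\begin{document}

\title[A sieve on layers]{A sieve on the layers of abelian Lie group
arrangements and chromatic quasi-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a single short proof of two theorems of Tran and Yoshinaga.
The first computes the characteristic polynomial of an abelian Lie group
arrangement. The second reads the constituents of a chromatic
quasi-polynomial from a toric arrangement. Both follow, in full generality,
from inclusion-exclusion on the finite set of layers.
\end{abstract}

\maketitle

\section{Introduction}

A finite list $\A$ in a finitely generated abelian group $\Gamma$ can be read
as a list of equations over any abelian group $G$. Their solution sets form an
arrangement $\A(G)$ of subgroups of $\Hom(\Gamma,G)$, the
\emph{$G$-plexification} of $\A$ \cite{LTY21}. For $\Gamma=\Z^\ell$, the
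choices $G=\R$, $\Sone$ and $\Z/q\Z$ give a \emph{hyperplane arrangement}, a
\emph{toric arrangement} and an arrangement modulo $q$. In the first two cases
the M\"obius function of the intersection poset defines a \emph{characteristic
polynomial}, which theorems of Whitney and of Moci \cite{Moc12} express as a
sum over the sublists of $\A$. In the third case the size of the complement is
a quasi-polynomial in $q$ \cite{KTT08}. This remains true for every $\Gamma$
\cite{BM14}, and one then speaks of the \emph{chromatic quasi-polynomial}.

Tran and Yoshinaga \cite{TY19} connected these invariants by two theorems. The
first extends the formulas of Whitney and Moci to every group
$G=(\Sone)^a\times\R^b\times F$ of positive dimension, with $F$ finite. The
second identifies the $k$-constituent of the chromatic quasi-polynomial with a
characteristic polynomial formed from the toric layers that contain a
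$k$-torsion point. It was later used to determine the minimum period
\cite{HTY23}, and was extended to Dedekind domains \cite{KT22}.

The proofs in \cite{TY19} follow Moci in expanding each value of the M\"obius
function as a sum over sublists \cite[Lemma 3.5]{TY19}. For some layers this
sum is evaluated by induction on the rank. For the others it is evaluated by a
rank criterion for the sublists that define the layer, together with a
vanishing theorem for the first constituent. A double count in each degree
finishes the argument, and in the toric case it needs a further lemma on
component groups \cite[Lemma 4.6]{TY19}.

The shortest other argument we know counts torsion points by M\"obius
inversion, in the manner of the finite field method \cite{Ath96}. Ehrenborg,
Readdy and Slone \cite[\S3]{ERS09} did this on a torus for sufficiently
divisible $q$. Kuroda, Nakashima and Tsujie \cite[Lemma 2.10]{KNT25} did it for
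every $q$, and over residually finite Dedekind domains. Their count gives the
second theorem for free $\Gamma$. It does not give the first: when
$G=\R^b\times F$, every layer has exactly one torsion point, whatever its
dimension.

We sieve the layers instead of the points. The layers are weighted so that
those inside a given layer $\scC$ have total weight $t^{\dim\scC}$. The
characteristic polynomial is then the weight of the layers lying in no member
of the arrangement, and inclusion-exclusion computes it in one step
(Theorem \ref{thm:main}). The expansion of individual M\"obius values is not
needed, and neither are the induction, the rank criterion and the vanishing
theorem. We quote only M\"obius inversion and the structure theorem for
finitely generated abelian groups. The weights themselves are classical for
geometric lattices (Remark \ref{rem:Crapo}). On the special case covered by
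\cite{KNT25}, their proof and ours are about equally short. The gain is that
the same few lines now prove both theorems, for every $\Gamma$ and every $G$
allowed in \cite{TY19}.

Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:sieve}
contains the sieve and the first theorem (Corollary \ref{cor:Lie}). In Section
\ref{sec:const} we specialize $G$ to obtain the subspace description of the
constituents (Corollary \ref{cor:subspace}) and the second theorem (Corollary
\ref{cor:toric}). Statements of \cite{TY19} are numbered as in its arXiv
version.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\A$ is a finite list in a finitely generated abelian group
$\Gamma$. Repetitions and torsion elements, including $0$, are allowed, and
$\A^{\tor}$ is the sublist of torsion elements. For a sublist
$\scS\subseteq\A$, write
$$\Gamma/\langle\scS\rangle\simeq K_\scS\oplus\Z^{d_\scS},$$
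where $K_\scS$ is finite and
$d_\scS=\operatorname{rank}\Gamma-\operatorname{rank}\langle\scS\rangle$.
Groups are written additively. For an abelian group $E$ and $k\in\Z_{\ge0}$,
let $E[k]:=\{x\in E\mid kx=0\}$. In particular $E[0]=E$.

\subsection{Abelian Lie group arrangements}

Let $G=G_0\times F$, where $F$ is a finite abelian group and
$G_0=(\Sone)^a\times\R^b$ has dimension $g=a+b\ge0$. Put
$T:=\Hom(\Gamma,G)$ and
$$H_\scS:=\{\varphi\in T\mid\varphi(\alpha)=0\text{ for all }\alpha\in\scS\}.$$
The arrangement $\A(G)$ consists of the subgroups $H_\alpha:=H_{\{\alpha\}}$
for $\alpha\in\A$. Since $H_\scS=\Hom(\Gamma/\langle\scS\rangle,G)$, there is
an isomorphism of Lie groups
\begin{equation}
\label{eq:split}
H_\scS\simeq
\underbrace{\Hom(K_\scS,G)\times F^{d_\scS}}_{\text{finite}}\ \times
\underbrace{G_0^{d_\scS}}_{\text{connected}}.
\end{equation}
The \emph{$G$-characteristic polynomial} of \cite{LTY21}, a specialization of
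the $G$-Tutte polynomial, is
$$\chi^G_\A(t):=\sum_{\scS\subseteq\A}(-1)^{\#\scS}\,m(\scS;G)\,t^{d_\scS},
\qquad m(\scS;G):=\#\Hom(K_\scS,G).$$

\subsection{Intersection posets}

Let $\cc(X)$ denote the set of connected components of a space $X$. The
\emph{layers} of $\A(G)$ are the elements of the finite set
$L:=\bigcup_{\scS\subseteq\A}\cc(H_\scS)$. The letters $\scC$ and $\scD$ always
denote layers. Order $L$ by reverse inclusion and let $\mu$ be its M\"obius
function. For functions $v,w\colon L\to\Z[t]$, M\"obius inversion
\cite[Proposition 3.7.2]{Sta12} states that
\begin{equation}
\label{eq:inversion}
w(\scD)=\sum_{\scC\subseteq\scD}\mu(\scD,\scC)v(\scC)\ \ (\forall\,\scD)
\quad\Longleftrightarrow\quad
v(\scC)=\sum_{\scD\subseteq\scC}w(\scD)\ \ (\forall\,\scC).
\end{equation}

Let $T^\scC$ be the component of $T$ containing $\scC$, and set
\begin{align*}
\scc(T)&:=\{\scD\in\cc(T)\mid\scD\not\subseteq H_\alpha
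\text{ for all }\alpha\in\A^{\tor}\},\\
L[k]&:=\{\scC\in L\mid\scC\cap T[k]\ne\emptyset\}\qquad(k\in\Z_{\ge0}).
\end{align*}

\begin{definition}
The \emph{$k$-partial} and \emph{$k$-total} characteristic polynomials of
$\A(G)$ are
\begin{align*}
\chi^{\kpar{k}}_{\A(G)}(t)&:=
\sum_{\scC\in L[k],\ T^\scC\in\scc(T)}\mu(T^\scC,\scC)\,t^{\dim\scC},\\
\chi^{\ktot{k}}_{\A(G)}(t)&:=
\sum_{\scC\in L[k]}\mu(T^\scC,\scC)\,t^{\dim\scC}.
\end{align*}
\end{definition}

For $G=\Sone$ these are the polynomials of \cite[\S4.2]{TY19}. As $L[0]=L$,
the case $k=0$ gives the \emph{partial} and \emph{total} characteristic
polynomials $\chi^{\mathrm{par}}_{\A(G)}$ and $\chi^{\mathrm{tot}}_{\A(G)}$ of
\cite[\S3]{TY19}.

\subsection{Constituents of chromatic quasi-polynomials}

For $q\in\Z_{>0}$, let $\chi^{\quasi}_\A(q)$ be the number of homomorphisms
$\Gamma\to\Z/q\Z$ that vanish on no element of $\A$. Let $\rho_\A$ be the least
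common multiple of the exponents of the groups $K_\scS$. We recall the standard
computation of this number (\cite{KTT08}, \cite{BM14}, \cite{LTY21}).
Inclusion-exclusion and \eqref{eq:split} give
$\chi^{\quasi}_\A(q)=\chi^{\Z/q\Z}_\A(q)$. Since
$\#\Hom(\Z/e\Z,\Z/q\Z)=\gcd(e,q)$, the polynomial $\chi^{\Z/q\Z}_\A(t)$ depends
only on $q$ modulo $\rho_\A$. So for each $k\in\Z_{>0}$, the
\emph{$k$-constituent}, that is, the polynomial which agrees with
$\chi^{\quasi}_\A$ at all positive $q\equiv k\pmod{\rho_\A}$, exists and equals
\begin{equation}
\label{eq:constituent}
f^k_\A(t)=\chi^{\Z/k\Z}_\A(t).
\end{equation}

\section{The sieve}
\label{sec:sieve}

From now on $g>0$. Then
\begin{equation}
\label{eq:survivors}
\scc(T)=\{\scD\in L\mid\scD\not\subseteq H_\alpha\text{ for all }\alpha\in\A\}.
\end{equation}
Indeed, a layer lying in no $H_\alpha$ can only be a component of
$H_\emptyset=T$. Conversely, if $\alpha\notin\A^{\tor}$, then
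$\dim H_\alpha=\dim T-g$ by \eqref{eq:split}, so $H_\alpha$ contains no
component of $T$.

\begin{theorem}
\label{thm:main}
Let $G=(\Sone)^a\times\R^b\times F$ with $g=a+b>0$, and let $k\in\Z_{\ge0}$.
Then
$$\chi^{\kpar{k}}_{\A(G)}(t)=\chi^{G[k]}_\A\bigl(\#F[k]\cdot t^g\bigr).$$
\end{theorem}

\begin{proof}
Put $v(\scC):=t^{\dim\scC}$ for $\scC\in L[k]$, and $v(\scC):=0$ otherwise.
Give each layer $\scD$ the weight
$w(\scD):=\sum_{\scC\subseteq\scD}\mu(\scD,\scC)v(\scC)$. Then
\begin{equation}
\label{eq:sieve}
\begin{aligned}
\chi^{\kpar{k}}_{\A(G)}(t)=\sum_{\scD\in\scc(T)}w(\scD)
&=\sum_{\scS\subseteq\A}(-1)^{\#\scS}\sum_{\scD\subseteq H_\scS}w(\scD)\\
&=\sum_{\scS\subseteq\A}(-1)^{\#\scS}\sum_{\scC\in\cc(H_\scS)}v(\scC).
\end{aligned}
\end{equation}
The first equality is the definition, and the second is inclusion-exclusion
applied to \eqref{eq:survivors}. The third is \eqref{eq:inversion}, because a
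layer inside $H_\scS$ is connected and so lies in exactly one component of
$H_\scS$.

In \eqref{eq:split}, the components of $H_\scS$ are the sets
$\{x\}\times G_0^{d_\scS}$ with $x$ in the finite factor. Such a set has
dimension $gd_\scS$, and it contains a point killed by $k$ exactly when $kx=0$.
Hence the last inner sum in \eqref{eq:sieve} is
$m(\scS;G[k])\,(\#F[k]\cdot t^g)^{d_\scS}$.
\end{proof}

\begin{corollary}
\label{cor:total}
Under the same assumptions,
$$\chi^{\ktot{k}}_{\A(G)}(t)
=\chi^{G[k]}_{\A\smallsetminus\A^{\tor}}\bigl(\#F[k]\cdot t^g\bigr).$$
\end{corollary}

\begin{proof}
For $\alpha\in\A^{\tor}$, the continuous map $\varphi\mapsto\varphi(\alpha)$
takes finitely many values, so $H_\alpha$ is a union of components of $T$. A
layer lying in no $H_\alpha$ with $\alpha\in\A\smallsetminus\A^{\tor}$ comes
from some $\scS\subseteq\A^{\tor}$, and is therefore a component of $T$. The
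converse was shown after \eqref{eq:survivors}. Thus \eqref{eq:sieve} holds for
$\chi^{\ktot{k}}_{\A(G)}$, with $\cc(T)$ in place of $\scc(T)$ and with $\scS$
running over the sublists of $\A\smallsetminus\A^{\tor}$.
\end{proof}

Taking $k=0$ gives the first theorem of Tran and Yoshinaga.

\begin{corollary}[{\cite[Theorem 3.7, Corollary 3.8]{TY19}}]
\label{cor:Lie}
If $G=(\Sone)^a\times\R^b\times F$ and $g=a+b>0$, then
$$\chi^{\mathrm{par}}_{\A(G)}(t)=\chi^G_\A(\#F\cdot t^g),\qquad
\chi^{\mathrm{tot}}_{\A(G)}(t)
=\chi^G_{\A\smallsetminus\A^{\tor}}(\#F\cdot t^g).$$
\end{corollary}

\begin{remark}
\label{rem:Crapo}
For $G=\R$, the weight $w(\scD)$ is the characteristic polynomial of the
restriction of the arrangement to the flat $\scD$. These are the weights in
Crapo's coboundary polynomial \cite{Cra69} (see also
\cite[Theorem 3.8]{Ard07}), and \eqref{eq:sieve} is then a specialization of
his relation between the coboundary and Tutte polynomials. The general idea of
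comparing M\"obius inversion on a poset with inclusion-exclusion on a Boolean
lattice goes back to Rota \cite{Rot64}. What we have used is that the
comparison needs no lattice structure, rank function or least element. It is
enough that the components of $H_\scS$ partition the layers inside $H_\scS$.
\end{remark}

\section{The constituents}
\label{sec:const}

By \eqref{eq:constituent}, the $k$-constituent appears in Theorem
\ref{thm:main} as soon as $\Z/k\Z$ does. This group can enter as the finite
factor of $G$, or as the $k$-torsion subgroup of the circle.

\subsection{Via subspace arrangements}

\begin{corollary}[{\cite[Corollary 4.2]{TY19}}]
\label{cor:subspace}
If $G=\R^g\times\Z/k\Z$ with $g,k\in\Z_{>0}$, then
$$\chi^{\mathrm{par}}_{\A(G)}(t)=f^k_\A(k\cdot t^g).$$
\end{corollary}

\begin{proof}
Since $\R^g$ is torsion-free, $m(\scS;G)=m(\scS;\Z/k\Z)$. Now apply Corollary
\ref{cor:Lie} and \eqref{eq:constituent}.
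\end{proof}

\begin{remark}
At $t=k=q$ we get $\chi^{\mathrm{par}}_{\A(G)}(q)=f^q_\A(q^{g+1})$. In
\cite[Corollary 4.1]{TY19} the right side is written
$\chi^{\quasi}_\A(q^{g+1})$. It must be read with the constituent of $q$, not
that of $q^{g+1}$. For instance, if $\Gamma=\Z$, $\A=\{4\}$, $q=2$ and $g=1$,
then $\chi^{\mathrm{par}}_{\A(G)}(2)=f^2_\A(4)=2$, whereas
$\chi^{\quasi}_\A(4)=0$.
\end{remark}

\subsection{Via toric arrangements}

Here $G$ is $\Sone$ or $\CC^\times$. As in \cite{TY19}, dimensions are taken
over $\CC$ in the second case.

\begin{corollary}[{\cite[Theorem 4.8, Corollaries 4.9 and 4.10]{TY19}}]
\label{cor:toric}
For every $k\in\Z_{>0}$,
$$\chi^{\kpar{k}}_{\A(G)}(t)=f^k_\A(t),\qquad
\chi^{\ktot{k}}_{\A(G)}(t)=f^k_{\A\smallsetminus\A^{\tor}}(t).$$
In particular, for every $q\in\Z_{>0}$,
$$\chi^{\kpar{q}}_{\A(G)}(q)=\chi^{\quasi}_\A(q),\qquad
\chi^{\ktot{q}}_{\A(G)}(q)=\chi^{\quasi}_{\A\smallsetminus\A^{\tor}}(q).$$
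\end{corollary}

\begin{proof}
We have $F=0$ and $G[k]\simeq\Z/k\Z$. Apply Theorem \ref{thm:main}, Corollary
\ref{cor:total} and \eqref{eq:constituent}. For $\Sone$ we have $g=1$. For
$\CC^\times\simeq\Sone\times\R$ we have $g=2$, and passing to complex
dimensions replaces $t^2$ by $t$.
\end{proof}

\begin{remark}
For these two groups the weights count points at $t=k=q$. By
\eqref{eq:split}, $v(\scC)$ is then the number of $q$-torsion points of $\scC$.
Every $\varphi\in T$ lies in a smallest layer, namely its component in the
intersection of all the $H_\alpha$ containing it. So by \eqref{eq:inversion},
$w(\scD)$ is the number of $q$-torsion points whose smallest layer is $\scD$.
For free $\Gamma$ this is the count in \cite[Lemma 2.10]{KNT25}. The proof of
Theorem \ref{thm:main} does not ask the weights to count anything, which is why
it also applies to groups with few torsion points.
\end{remark}

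\begin{example}
Let $\Gamma=\Z\oplus\Z/2\Z$ and $\A=\{\alpha,\beta\}$, where
$\alpha=(2,\bar1)$ and $\beta=(0,\bar1)$. Then $\rho_\A=4$. Take $G=\Sone$,
written multiplicatively. The group $T$ consists of the two circles
$T_\pm=\Sone\times\{\pm1\}$, and
$$H_\alpha=\{(\pm1,1),(\pm i,-1)\},\qquad H_\beta=T_+,\qquad
\scc(T)=\{T_-\}.$$
The six layers have the following weights.
$$
\begin{array}{c|cccc}
 & T_+ & \text{each of }(\pm1,1) & T_- & \text{each of }(\pm i,-1)\\ \hline
k=2 & t-2 & 1 & t & 0\\
k=4 & t-2 & 1 & t-2 & 1
\end{array}
$$
Adding with signs the weights inside $T$, $H_\alpha$, $H_\beta$ and
$H_\alpha\cap H_\beta$, we find
$$f^2_\A(t)=2t-2-t+2=t,\qquad f^4_\A(t)=2t-4-t+2=t-2.$$
In both cases this is $w(T_-)$. For odd $k$ the circle $T_-$ has no
$k$-torsion point, so $f^k_\A(t)=w(T_-)=0$.
\end{example}

\end{document}
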